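\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\qedsymbol}{$\diamond$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Exact Enumeration of the Quasi-Normal Modes of Reflecting Compact Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We enumerate the quasi-normal modes of the Regge-Wheeler and Zerilli equations outside a perfectly reflecting sphere, for every multipole and every radius $r_*>2M$. All modes are simple and are labelled by an exact quantization rule. Under Dirichlet's condition exactly $\lceil l/2\rceil$ pairs of modes stay on the physical sheet for all $r_*$. Each of the others leaves it at one radius, through a zero of the branch-cut strength. The number of modes in a multipole is finite for $r_*>r_c\approx2.557M$ and infinite for $r_*<r_c$. As a consequence, Lau's conjectured sum-of-poles formula for the radiation boundary kernel holds for all but a discrete set of $r_*>r_c$.
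\end{abstract}

\section{Introduction}

We use units $2M=1$. A perturbation $e^{i\varepsilon t}R$ of the Schwarzschild exterior, with spin $s\in\{0,1,2\}$ and multipole number $l\ge s$, obeys the Regge-Wheeler equation
\begin{equation}\label{RW}
R''=(k^2+V)R,\qquad V=f\left(\frac{L}{r^2}+\frac{1-s^2}{r^3}\right),\qquad k=-i\varepsilon .
\end{equation}
Here $f=1-1/r$, $L=l(l+1)$, and the prime is the derivative in $x=r+\ln(r-1)$. The potential is positive for $r>1$.

Fiziev \cite{Fiziev} solved (\ref{RW}) in confluent Heun functions and used the solution to study a compact body whose surface $r=r_*$ reflects all waves. He computed the trajectories of three quasi-normal modes (QNM) as functions of $r_*$. He also argued that a trajectory has no cusps, that it tends to $0$ as $r_*\to\infty$, and that its limit as $r_*\to1$ is $0$ if that limit exists. This leaves open how many modes there are, whether they are simple, and whether a trajectory exists for all $r_*$.

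The same frequencies are the poles of the exact radiation boundary kernel at the radius $r_*$. For $r_*\ge15$ and $l\le10$, Lau \cite{Lau1,Lau2} found $2\lceil l/2\rceil$ of them numerically. He saw new pairs emerge from the branch cut as the radius decreases, and he conjectured that the kernel is a finite sum of simple poles plus a cut integral. Later work on reflecting objects has mainly treated long-lived modes, numerically or by matched asymptotics for $r_*\to1$; see the review \cite{CP}.

Several neighbouring questions have also been studied. The strength of the cut was computed numerically in \cite{Leung} and asymptotically in \cite{MvdB2,CO}. The reflection amplitude at large real frequency was found by formal matching in \cite{CJ}. For $s=0$, its non-vanishing in a strip bordering the real axis is treated in \cite{Masaood}. High overtones of the complementary cavity, between the horizon and a wall, are considered in \cite{GMV}.

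In the present article we solve the reflecting-sphere problem on the whole physical sheet, with Dirichlet's or Neumann's condition. Theorem \ref{T1} gives an exact quantization rule, the simplicity of all modes, and their number at every radius. Theorem \ref{T2} gives the high overtones, and shows that the number of modes changes from infinite to finite at
\begin{equation}\label{rc}
r_c=1+\mathrm{LambertW}(e^{-1})\approx1.278,\qquad x(r_c)=0 .
\end{equation}
The same radius appears, as the ``bounce radius'', in the convergence of black-hole mode sums \cite{AW}. Theorem \ref{T3} describes all trajectories. Section 4 treats Lau's conjecture and the Zerilli equation.

The proofs rest on two properties of one transition coefficient: it has no zeros, and its phase passes each multiple of $\pi$ on the cut at most once. No numerical input is used.

\section{Solutions of the Regge-Wheeler Equation}

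\subsection{Local Solutions and Their Basic Properties}

Damped modes with $\Re\varepsilon>0$ correspond to the quadrant
\[
Q=\{k:\ \Re k>0,\ \Im k<0\},\qquad Q_0=\overline Q\setminus\{0\}.
\]
The branch cut is the half-line $k=\sigma>0$, and we approach it from $Q$. For $-\pi\le\arg k\le0$ we put $p=ke^{i\pi}$.

We need three solutions; see \cite[Ch.~5, 7]{Olver} for the general theory.
\begin{itemize}
\item $H_k$ is the Frobenius solution with $e^{-kx}H_k\to1$ at the horizon. It is holomorphic in $k$ for $2k\ne-1,-2,\dots$
\item $D_k$ satisfies $e^{kx}D_k\to1$ as $r\to\infty$ along the ray $kr>0$. It is holomorphic on the Riemann surface of $\ln k$.
\item $U_k=D_p\sim e^{kx}$ is the outgoing solution.
\end{itemize}
Up to constant factors these are $R^{(1)-}$, $R^{(\infty)-}$ and $R^{(\infty)+}$ of \cite{Fiziev}. With $W(u,v)=uv'-u'v$ we have $W(D,U)=2k$, so that
\begin{equation}\label{conn}
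AU=H+\varrho D,\qquad A=\frac{W(D,H)}{2k},\qquad \varrho=\frac{W(U,H)}{2k}.
\end{equation}
The following facts hold for $k\in Q_0$ and real $x$.

\medskip\noindent
(a) {\em The quantities $H'/(kH)$ and $-D'/(kD)$ are finite and have positive real parts.} Indeed, for $\Re k>0$,
\[
\Re\frac{\bar HH'}{k}=\Re k\int_{-\infty}^x\Big(|H|^2+\frac{|H'|^2+V|H|^2}{|k|^2}\Big)dx>0 .
\]
For imaginary $k$ the left side equals $1$. The argument for $D$ is the same. Hence $H,H',D,D'$ and $A$ never vanish. For $k>0$ the functions $H,H',D,-D',A$ are positive. We always use the logarithms of these five functions which are real for $k>0$.

\medskip\noindent
(b) {\em As $k\to\infty$, the functions $e^{-kx}H$ and $e^{kx}D$ are $1+O(1/k)$, and their $x$-derivatives are $O(1/k)$, uniformly in $x$.} These are the usual Volterra estimates, since $V$ and $V'$ are integrable. In particular $A=1+O(1/k)$.

\medskip\noindent
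(c) {\em For imaginary $k$ we have $U=\bar D$ and $|A|^2=1+|\varrho|^2$.} The second equality is flux conservation.

\medskip\noindent
(d) {\em For $\Re k>0$ we have $e^{kx}U\to\varrho$ as $x\to-\infty$.} This follows from (\ref{conn}), because $e^{kx}D\to A$.

\medskip\noindent
(e) {\em For $k=\sigma>0$ there is a real number $q(\sigma)$ with}
\begin{equation}\label{q}
\Im U_\sigma=q(\sigma)D_\sigma,\qquad \Im\varrho(\sigma)=q(\sigma)A(\sigma).
\end{equation}
This holds because $W(D,U)$ is real. The cut strength of \cite{Leung} is $-2q$.

\medskip
In flat space the outgoing solution is $h(kx)$, where
\[
h(z)=e^z\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!}\,(-2z)^{-j}.
\]
Put $\mathcal M(z)=|e^z|(1+1/|z|)^l$. The Appendix shows that, for $x\ge2$, $\Im k\le0$ and $k\neq0$,
\begin{equation}\label{far}
|U_k(x)-h(kx)|+\frac{|U_k'(x)-kh'(kx)|}{|k|+1/x}\le C\,\frac{\ln x}{x}\,\mathcal M(kx).
\end{equation}
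On $h$, the prime is the derivative in its argument.

Let $D_0\sim x^{-l}$ be the static solution that is bounded at infinity. By convexity $D_0>0>D_0'$ and $H_0,H_0'>0$. By (\ref{far}), the family $p^lU_k/(2l-1)!!$ is locally bounded as $k\to0$, together with its derivative. Every limit of it is a static solution of the form $x^{-l}(1+O(\ln x/x))$, and so equals $D_0$. Since $D_k=\overline{U_{-\bar k}}$, we obtain, as $k\to0$,
\begin{equation}\label{low}
\frac{p^lU_k}{(2l-1)!!}\to D_0,\quad \frac{k^lD_k}{(2l-1)!!}\to D_0,\quad
A\sim c\,k^{-l-1},\quad \varrho\sim-c\,p^{-l-1},
\end{equation}
where $c=\frac12(2l-1)!!\,W(D_0,H_0)>0$. The first two limits may be differentiated in $x$. The statements on $U$ and $\varrho$ hold for $\Im k\le0$, and those on $D$ and $A$ hold in $Q_0$.

\subsection{A Laplace Representation of the Outgoing Solution}

We now express $U$ through the solution that is regular at the singularity $r=0$. The use of such integral transformations for black-hole equations goes back to Leaver \cite{Leaver} and Whiting \cite{Whiting}.

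Write $\zeta$ for the radial variable in $\mathbb C\setminus[1,\infty)$, and put $y=-\zeta-\ln(1-\zeta)$. Then $dy=-dx$. Let $Z=(-\zeta)^{s+1}(1+O(\zeta))$ be the regular solution of (\ref{RW}), and let
\[
g(\zeta)=(-1)^{s+1}\zeta^{-1}e^{-ky}Z=\sum_{n\ge s}g_n\zeta^n,\qquad g_s=1 .
\]
Let $e^{kx}\sum_{n\ge0}c_nr^{-n}$, with $c_0=1$, be the asymptotic series of $U$. Substitution in (\ref{RW}) gives
\begin{align}
((n+1)^2-s^2)\,g_{n+1}&=(n(n+1)-L)\,g_n-2kn\,g_{n-1},\label{recg}\\
2k(n+1)\,c_{n+1}&=(n(n+1)-L)\,c_n-(n^2-s^2)\,c_{n-1}.\label{recc}
\end{align}
The first steps of (\ref{recc}) yield
\[
s!\,(2k)^sc_s=(-1)^sP_s,\qquad P_0=1,\quad P_1=L,\quad P_2=L(L-2)+6k .
\]
Comparing the two recurrences, we find for $n\ge s$
\begin{equation}\label{nu}
c_n=c_s\,\frac{\nu_n}{\nu_s}\,g_n,\qquad \nu_n=\frac{(n-s)!\,(n+s)!}{n!\,(2k)^n}.
\end{equation}
Therefore the Borel transform of the asymptotic series is
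\[
b(\zeta)=\sum_{j\ge0}\frac{c_{s+j}}{c_s}\frac{(2k\zeta)^j}{j!}
=\frac{s!}{(2s)!}\,\zeta^{-s}\frac{d^s}{d\zeta^s}\big(\zeta^sg\big).
\]
It is holomorphic off $[1,\infty)$ and grows at most exponentially. For $k$ with $\Im k<0$ or $k>0$, we claim that
\begin{equation}\label{lap}
e^{-kx}U_k=\sum_{n<s}c_nr^{-n}+2kc_s\,r^{1-s}\int_0^{\infty e^{i\vartheta}}e^{-2kr\zeta}\,b(\zeta)\,d\zeta .
\end{equation}
Here $0<\vartheta<2\pi$, $|\arg k+\arg r+\vartheta|<\pi/2$, and $|r|$ is large. The integrals for different $\vartheta$ continue one another. They define the Borel sum of the formal solution, and a Borel sum solves the same differential equation as the formal series \cite{Balser}. For $\vartheta=\pi$ the right side tends to $1$ along the ray $pr>0$. This identifies the solution as $U_k$.

Put $\gamma=-\arg k\in(0,\pi]$ and define
\[
a(k)=\lim e^{ky}Z(\zeta),\qquad \zeta\to\infty,\quad\arg\zeta=\gamma .
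\]
This is a multiple of the Wronskian of $Z$ with the solution that is recessive in the direction $\gamma$. It is holomorphic for $\Im k<0$ and continuous up to $k<0$.

\begin{proposition}\label{P1}
For $\Im k<0$,
\begin{equation}\label{rho}
\varrho(k)=-\frac{P_s(k)}{(2s)!}\,\Gamma(1+2k)\,e^{2k}\,(2p)^{-2k}\,a(k).
\end{equation}
\end{proposition}

\begin{proof}
Let $k\in Q$, take $\vartheta=\gamma$ in (\ref{lap}), and put $t=2k\zeta>0$. Then $-\zeta=t/(2p)$. The asymptotic expansion of $Z$ may be differentiated, so as $t\to\infty$
\[
b=\zeta^{-1}e^{t}\,t^{2k}(2p)^{-2k}\Big((-1)^{s+1}\frac{s!}{(2s)!}(2k)^sa(k)+o(1)\Big).
\]
Hence (\ref{lap}) holds for all $r>1$. Now multiply it by $e^{2kx}=e^{2kr}(r-1)^{2k}$ and let $r\downarrow1$. The left side tends to $\varrho$ by (d). On the right side only large $t$ contribute, and
\[
(r-1)^{2k}\int_0^\infty e^{-(r-1)t}t^{2k-1}dt=\Gamma(2k).
\]
This proves (\ref{rho}) in $Q$. Analytic continuation gives it for $\Im k<0$.
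\end{proof}

\subsection{The Transition Coefficient off the Cut}

Let $S(k)=2$ for $s=0,2$, and $S(k)=L(\pi/k)^{1/2}$ for $s=1$.

\begin{proposition}\label{P2}
The function $\varrho$ has no zeros in $\Im k<0$. It has a logarithm there such that, uniformly in $-\pi/2\le\arg k<0$,
\begin{align}
\ln\varrho&=\ln c-(l+1)\ln k-i\pi l+o(1),&& k\to0,\label{rho0}\\
\ln\varrho&=\ln S(k)-2\pi ik+\tfrac{i\pi}2(1-s)+O(|k|^{-1/2}),&& k\to\infty.\label{rhoinf}
\end{align}
\end{proposition}

\begin{proof}
We use the mapping properties of the Wright $\omega$ function \cite{Wright}. The function $y(\zeta)$ maps the upper half-plane conformally onto $\{\Im y<\pi\}\setminus[0,\infty)$, and the negative $\zeta$-axis onto the lower edge of the slit. On the closed lower half of the $y$-plane, $\zeta=-y+O(\ln|y|)$ at infinity. Consider the path $y=\tau/p$, $\tau>0$. It runs from $\zeta=0$ to infinity in the direction $\gamma$, and on it $\dot\zeta=f/k$, where the dot is $d/d\tau$.

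{\em Step 1: the shape of the path.} Let $0<\gamma<\pi$. Put $\alpha=\arg\zeta$ and $\theta=\arg f$; both lie in $(0,\pi)$. We claim that
\begin{equation}\label{region}
\gamma<\alpha<\frac{\pi+\gamma}2,\qquad 0<\theta<\frac{\pi-\gamma}2 .
\end{equation}
From $y=\frac12\zeta^2(1+\frac23\zeta+O(\zeta^2))$ we get
\[
\alpha=\frac{\pi+\gamma}2-\frac13\Im\zeta+O(|\zeta|^2),\qquad
\theta=\frac{\pi-\gamma}2-\frac23\Im\zeta+O(|\zeta|^2).
\]
So (\ref{region}) holds for small $\tau$. Moreover,
\[
\dot\alpha=\Big|\frac f{k\zeta}\Big|\sin(\theta+\gamma-\alpha),\qquad
\dot\theta=\frac{\sin(\gamma-2\alpha)}{|k\zeta^2|}.
\]
While (\ref{region}) holds, $\theta$ decreases, so it cannot reach its upper bound. Then $\dot\alpha>0$ at $\alpha=\gamma$, and $\dot\alpha<0$ at $\alpha=(\pi+\gamma)/2$. Hence (\ref{region}) holds for all $\tau$.

{\em Step 2: no zeros.} Along the path, $Y=Z/\zeta$ satisfies
\[
\frac d{d\tau}\big(k\zeta^2\dot Y\big)=\Big(k\zeta^2+(L-s^2)\frac fk+s^2\frac{f^2}k\Big)Y .
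\]
If $a(k)=0$, then $Y$ decays exponentially. At $\tau=0$ we have $Y=O(\tau^{s/2})$ and $\zeta^2\dot Y\bar Y\to0$. Multiplying by $\bar Y$ and integrating gives
\[
\int_0^\infty\Big[k\zeta^2\big(|\dot Y|^2+|Y|^2\big)+\Big((L-s^2)\frac fk+s^2\frac{f^2}k\Big)|Y|^2\Big]d\tau=0 .
\]
The arguments of $k\zeta^2$, $f/k$ and $f^2/k$ are $2\alpha-\gamma$, $\theta+\gamma$ and $2\theta+\gamma$. By (\ref{region}) all three lie in $(0,\pi)$. Since $L\ge s^2$, the integral has positive imaginary part, a contradiction. For $\gamma=\pi$ all three quantities are negative, which is again a contradiction. Thus $a(k)\ne0$ for $0<\gamma\le\pi$, and (\ref{rho}) shows that $\varrho\neq0$ for $\Im k<0$.

{\em Step 3: asymptotics.} We compare with Bessel's equation, as in the monodromy method \cite{MN}. On the closed lower half of the $y$-plane,
\[
\Big|V-\frac{s^2-1}{4y^2}\Big|\le C|y|^{-3/2}.
\]
Therefore $\ddot Z=\big(1+\frac{s^2-1}{4\tau^2}+E\big)Z$, where $|E|\le C|p|^{-1/2}\tau^{-3/2}$. Let $I$ and $K$ be the modified Bessel functions of order $s/2$, and write
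\[
Z=(2/p)^{(s+1)/2}\,2^{s/2}\,\Gamma(1+s/2)\,\tau^{1/2}I(\tau)\,\chi(\tau).
\]
Then
\[
\chi(\tau)=1+\int_0^\tau tI(t)K(t)\Big[1-\frac{K(\tau)I(t)}{I(\tau)K(t)}\Big]E(t)\chi(t)\,dt .
\]
The bracket lies in $[0,1]$, and $t^{-1/2}I(t)K(t)$ is integrable on $(0,\infty)$. So $\chi=1+O(|p|^{-1/2})$, and
\begin{equation}\label{aasym}
a(k)=2^s\pi^{-1/2}\,\Gamma(1+s/2)\,p^{-(s+1)/2}\big(1+O(|p|^{-1/2})\big)
\end{equation}
uniformly in $0\le\arg p<\pi$. In particular $a>0$ for all $k<0$, because $a$ is real and nonzero there.

For $-\frac12<k<0$, every factor after the minus sign in (\ref{rho}) is positive. Choose the logarithms of these factors real there, and assign $i\pi$ to the minus sign. Then (\ref{low}) gives $\arg\varrho=\pi-(l+1)\arg p+o(1)$, which is (\ref{rho0}). Stirling's formula and (\ref{aasym}) give (\ref{rhoinf}).
\end{proof}

Proposition \ref{P2} settles another question of \cite{Fiziev}. The right and left mixed (reflectionless) modes defined there are the zeros of $\varrho(k)$ and of $\varrho(-\bar k)$. Hence there are none with $\Re\varepsilon>0$ on the physical sheet.

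\subsection{The Transition Coefficient on the Cut}

For $\sigma\ge0$, let $J(\sigma)$ be the Jacobi matrix
\[
(Jv)_n=n(n+1)v_n-\beta_nv_{n+1}-\beta_{n-1}v_{n-1},\qquad n\ge s,
\]
where $\beta_n^2=2\sigma(n+1)((n+1)^2-s^2)$ and $\beta_n\ge0$. Note that $\beta_{s-1}=0$.

The off-diagonal entries are $O(n^{3/2})$, so they are infinitesimally bounded relative to the diagonal. Thus $J$ is self-adjoint, bounded below, has compact resolvent, and depends analytically on $\sqrt\sigma$. Its eigenvalues are simple. We denote them by $\lambda_s<\lambda_{s+1}<\cdots$, so that $\lambda_m(0)=m(m+1)$.

\begin{proposition}\label{P3}
For each integer $m>l$, the equation $\lambda_m(\sigma)=L$ has exactly one positive root $\sigma_m$. These roots increase to infinity. They are all the zeros of $q$, and they are simple zeros.

The function $\varrho$ has no zeros on the cut. With $\sigma_l=0$, the phase $\varphi=-\arg\varrho$ satisfies
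\begin{equation}\label{phase}
\begin{gathered}
\pi m<\varphi(\sigma)<\pi(m+1)\quad\text{for }\sigma_m<\sigma<\sigma_{m+1},\ m\ge l,\\
\varphi(\sigma_m)=\pi m,\quad \frac{d\varphi}{d\sigma}(\sigma_m)>0\quad\text{for }m>l .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: every nonnegative eigenvalue decreases.} Let $\sigma>0$ and $Jv=\lambda v$, with $v$ real, $\|v\|=1$, and $\lambda=\mu(\mu+1)$ for some $\mu\ge0$. Put $t_n=\beta_nv_nv_{n+1}$. The Hellmann-Feynman formula gives $d\lambda/d\sigma=-\sigma^{-1}\sum t_n$. The eigenvalue equation reads
\[
(n-\mu)(n+\mu+1)v_n=\beta_nv_{n+1}+\beta_{n-1}v_{n-1}.
\]
Multiply it by $(\beta_nv_{n+1}-\beta_{n-1}v_{n-1})/(n+\mu+1)$ and sum over $n$. All sums converge because $\sum n^4v_n^2<\infty$. The result is
\[
\sum_{n\ge s}t_n=\sum_{n\ge s}v_n^2\Big(\frac{\beta_n^2}{n+\mu+2}-\frac{\beta_{n-1}^2}{n+\mu}\Big),
\]
where the second fraction is absent for $n=s$. For $n>s$,
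\[
\frac{\beta_n^2}{\beta_{n-1}^2}\ge\Big(1+\frac1n\Big)^3>1+\frac2{n+\mu}.
\]
Hence $d\lambda/d\sigma<0$.

It follows that an eigenvalue which is below $L$ never returns to $L$, and that $\lambda_m(\sigma)<L$ for $m\le l$ and $\sigma>0$. The off-diagonal part of $J$ is proportional to $\sqrt\sigma$, and it is negative definite on the span of the vectors $e_{s+3j}+e_{s+3j+1}$, $j\ge0$. By the min-max principle, each $\lambda_m\to-\infty$ as $\sigma\to\infty$. This gives the existence, uniqueness and ordering of the $\sigma_m$. They tend to infinity because only finitely many eigenvalues lie below $L$ at any $\sigma$.

{\em Step 2: the jump of $g$.} Let $k=\sigma$. The exponents of $g$ at $\zeta=1$ are $0$ and $2\sigma$. Whether or not $2\sigma$ is an integer, the jump of $g$ across $(1,\infty)$ is a multiple of the Frobenius solution with exponent $2\sigma$:
\[
\Im g(\zeta+i0)=\kappa\,\zeta^{-1}e^{\sigma x(\zeta)}H_\sigma(\zeta).
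\]
The function multiplying $\kappa$ is positive.

Take the imaginary part of (\ref{lap}) for large real $r$ and small $\vartheta$. It is an integral over a loop around $[1,\infty)$. After $s$ integrations by parts the loop can be collapsed onto the half-line, and we get
\[
q\,e^{-\sigma x}D_\sigma=\frac{2\sigma c_s\,s!}{(2s)!}\,r^{1-s}\int_1^\infty
\Big[\Big(-\frac d{d\zeta}\Big)^s\frac{e^{-2\sigma r\zeta}}{\zeta^{s}}\Big]\zeta^s\,\Im g(\zeta+i0)\,d\zeta .
\]
The bracket is positive and $(-1)^sc_s>0$. So $q$ equals $(-1)^s\kappa$ times a positive continuous function of $\sigma$.

{\em Step 3: the zeros and the sign of $q$.} Cauchy's formula gives
\[
g_n=\frac1\pi\int_1^2\zeta^{-n-1}\,\Im g(\zeta+i0)\,d\zeta+O(2^{-n}).
\]
If $\kappa\ne0$, then $g_n$ eventually has the sign of $\kappa$ and decays only like a power of $n$. If $\kappa=0$, then $g$ is entire of exponential type, so $g_n=O(C^n/n!)$.

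By (\ref{recg}), the sequence $v_n=\sqrt{\nu_n}\,g_n$ solves $Jv=Lv$, and every solution is a multiple of it. It is square summable precisely when $\kappa=0$. Hence the zeros of $q$ are exactly the $\sigma_m$.

By the oscillation theorem for Jacobi matrices \cite[Ch.~4]{Teschl}, the number of sign changes of $v$ equals the number of eigenvalues strictly below $L$. On $(\sigma_m,\sigma_{m+1})$ this number is $m-s+1$. Thus
\begin{equation}\label{signq}
(-1)^{m+1}q>0\quad\text{on }(\sigma_m,\sigma_{m+1}),\quad m\ge l .
\end{equation}

To prove simplicity, regard $L$ as a parameter. The coefficient $\kappa$ is analytic in $(\sigma,L)$. Suppose that $\partial_L\kappa=0$ at $\sigma_m$. Then $\partial_Lg$ has no jump, so it too is entire of exponential type. This makes $\partial_Lv$ a rapidly decaying solution of $(J-L)\partial_Lv=v$, which self-adjointness forbids. Differentiating $\kappa(\sigma,\lambda_m(\sigma))=0$ and using Step 1, we obtain $\partial_\sigma\kappa\ne0$.

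{\em Step 4: the phase.} At $\sigma=\sigma_m$, (\ref{nu}) gives $c_n=O(C^n)$. So $e^{-\sigma x}U=\sum c_nr^{-n}$ is holomorphic at $r=\infty$, and therefore throughout $|r|>1$. Here $v$ has $m-s$ sign changes, so $c_n$ eventually has the sign $(-1)^m$. By (d), $(-1)^m\varrho(\sigma_m)\ge0$.

Suppose that $\varrho(\sigma_m)=0$. Then $U\propto H$, so the sum is also holomorphic at $r=1$. Since $r=0$ is a regular singular point, the sum is a polynomial in $1/r$. But two consecutive zeros among the $c_n$ with $n\geq s$ would force $c_s=0$, by (\ref{recc}). Hence
\begin{equation}\label{signrho}
(-1)^m\varrho(\sigma_m)>0 .
\end{equation}

At all other points of the cut, $\Im\varrho=qA\ne0$. So $\varrho$ has no zeros on the cut, and (\ref{rho0}), (\ref{rhoinf}) extend to it by continuity. In particular $\varphi(0+)=\pi l$. Since $qA=-|\varrho|\sin\varphi$, relations (\ref{signq}) and (\ref{signrho}) give the values and inequalities for $\varphi$ in (\ref{phase}) by induction on $m$. The derivative at $\sigma_m$ is nonzero, hence positive, because the zero of $q$ is simple.
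\end{proof}

\section{The Boundary Problem for a Reflecting Sphere}

\subsection{Formulation and the Equation for the Spectrum}

Let $x_*=x(r_*)$. The Dirichlet QNM are the zeros in $k$ of $U_k(x_*)$, and the Neumann QNM are the zeros of $U_k'(x_*)$. On the physical sheet they come in pairs $\varepsilon,-\bar\varepsilon$. By (a), there are none with $\Re k\le0$, $k\ne0$. It is therefore enough to work in $Q_0$.

For an integer $m$, define
\[
F_m=\begin{cases}H/D,&m\text{ odd},\\-H'/D',&m\text{ even},\end{cases}
\qquad
\Theta_m(k,x)=\ln F_m-\ln\varrho-i\pi m .
\]
By (a) and Propositions \ref{P2} and \ref{P3}, $\Theta_m$ is holomorphic on a neighbourhood of $Q_0$. Relation (\ref{conn}) gives
\begin{equation}\label{key}
1-e^{\Theta_m}=\frac{AU}{\varrho D}\quad(m\text{ odd}),\qquad
1-e^{\Theta_m}=\frac{AU'}{\varrho D'}\quad(m\text{ even}).
\end{equation}
So each Dirichlet QNM solves the quantization rule
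\begin{equation}\label{rule}
\Theta_m(k,x_*)=0
\end{equation}
for exactly one odd $m$, with the same multiplicity. Each Neumann QNM solves it for exactly one even $m$.

From (b), (\ref{low}), (\ref{rho0}) and (\ref{rhoinf}) we have, in $Q_0$,
\begin{align}
\Theta_m&=(2l+1)\ln k+i\pi(l-m)+\text{a real constant}+o(1),&&k\to0,\label{Th0}\\
\Theta_m&=2k(x+i\pi)-\ln S(k)-i\pi\Big(m+\frac{1-s}2\Big)+O(|k|^{-1/2}),&&k\to\infty.\label{Thinf}
\end{align}
The remainder in (\ref{Thinf}) is uniform in $m$ and $x$. We also have
\begin{equation}\label{dx}
\partial_x\Theta_m=\frac{2kA}{HD}\quad(m\text{ odd}),\qquad
\partial_x\Theta_m=-\frac{2kA\,(k^2+V)}{H'D'}\quad(m\text{ even}).
\end{equation}
For $k>0$ both expressions are positive, and $F_m$ increases from $0$ to $\infty$ with $x$. Hence for $m>l$ there is a unique $x_m$ with
\[
F_m(\sigma_m,x_m)=|\varrho(\sigma_m)| .
\]
For $0\le m\le l$ we put $x_m=+\infty$.

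\subsection{Enumeration of the Modes}

\begin{theorem}\label{T1}
If $m\ge0$ and $x_*<x_m$, equation (\ref{rule}) has exactly one root $k_m(x_*)$ in $Q$. Otherwise it has no root in $Q$. Its only root in $Q_0\setminus Q$ is $k=\sigma_m$, which occurs for $m>l$ and $x_*=x_m$. All these roots are simple.

Consequently the numbers of Dirichlet and Neumann QNM with $\Re\varepsilon>0$ are
\begin{align*}
N_D&=\lceil l/2\rceil+\#\{m>l:\ m\text{ odd},\ x_m>x_*\},\\
N_N&=\lfloor l/2\rfloor+1+\#\{m>l:\ m\text{ even},\ x_m>x_*\}.
\end{align*}
\end{theorem}

\begin{proof}
Suppose first that $x_*\ne x_m$. We apply the argument principle to $\Theta_m$ in the region $Q\cap\{\eta<|k|<1/\eta\}$, for all small $\eta$. The winding number is the number of downward crossings of the half-line $(-\infty,0]$ minus the number of upward crossings. We follow the boundary counterclockwise.

{\em The imaginary axis.} By (c) and (\ref{key}), $|1-e^{\Theta_m}|=|A|/|\varrho|>1$. Hence $\Theta_m\notin(-\infty,0]$.

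{\em The large arc.} By (\ref{Thinf}), $\arg\Theta_m=\arg k+\arg(x_*+i\pi)+o(1)$. Here $\arg k\in[-\pi/2,0]$ and $\arg(x_*+i\pi)\in(0,\pi)$. So there is no crossing.

{\em The cut, traversed towards the origin.} Here $\Im\Theta_m=\varphi-\pi m$. By (\ref{phase}) this never vanishes if $m\le l$. If $m>l$, it vanishes only at $\sigma_m$, where it passes from positive to negative values. At that point $\Re\Theta_m<0$ exactly when $x_*<x_m$. So the cut contributes $1$ if $m>l$ and $x_*<x_m$, and $0$ otherwise.

{\em The small arc.} By (\ref{Th0}), $\Re\Theta_m<0$ on the whole arc. By (\ref{phase}), the initial value of $\Im\Theta_m$ lies strictly between $\pi(l-m)$ and $\pi(l+1-m)$. By (\ref{Th0}), the final value is $-\pi m-\pi/2+o(1)$. So the arc contributes $1$ if $0\le m\le l$, and $0$ otherwise.

The total is $1$ if $m\ge0$ and $x_*<x_m$, and $0$ otherwise. It counts multiplicities, so the root is simple. If $x_*=x_m$, a root in $Q$ would persist for slightly larger $x_*$, and hence there is none. The same discussion locates the roots on the boundary. The root $\sigma_m$ is simple because $\Im\partial_k\Theta_m=d\varphi/d\sigma>0$ there.
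\end{proof}

\subsection{High Overtones and the Critical Radius}

Write $\varepsilon_m=ik_m$, and let $N$ stand for either $N_D$ or $N_N$.

\begin{theorem}\label{T2}
As $m\to\infty$,
\begin{equation}\label{exit}
\sigma_m=\frac m2+\frac{1-s}4+O(m^{-1/2}),\qquad
x_m=\frac{\ln S(m/2)}m+O(m^{-3/2}).
\end{equation}
The number of modes depends on $r_*$ as follows.
\begin{enumerate}
\item[(i)] For $r_*>r_c$, $N$ is finite. For all sufficiently large $r_*$, $N_D=\lceil l/2\rceil$ and $N_N=\lfloor l/2\rfloor+1$.
\item[(ii)] For $r_*<r_c$, $N$ is infinite.
\item[(iii)] For $r_*=r_c$, $N$ is infinite if $s=0,2$, and finite if $s=1$.
\item[(iv)] For $s=0,2$, $N=\dfrac{\ln2}{2x_*}+O(x_*^{-1/2})$ as $r_*\downarrow r_c$.
\end{enumerate}
Whenever $N$ is infinite,
\begin{equation}\label{high}
\varepsilon_m=\frac{i\ln S(\hat k_m)-\pi\big(m+\frac{1-s}2\big)}{2(x_*+i\pi)}+O(m^{-1/2}),
\qquad \hat k_m=\frac{i\pi m}{2(x_*+i\pi)} .
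\end{equation}
\end{theorem}

\begin{proof}
The imaginary and real parts of (\ref{Thinf}) at $(\sigma_m,x_m)$ give (\ref{exit}). Thus $x_m\to0$. For large $m$, $x_m$ is positive if $s=0,2$, and negative if $s=1$. Statements (i)--(iii) now follow from Theorem \ref{T1} and (\ref{rc}).

For $s=0,2$ and small $x_*>0$, the inequality $x_m>x_*$ holds up to $m=(\ln2)/x_*+O(x_*^{-1/2})$ and fails beyond. Counting one parity gives (iv).

Finally, $\arg F_m-\arg\varrho$ is bounded on bounded subsets of $Q_0$, uniformly in $m$. It equals $\pi m$ at $k_m$, so $k_m\to\infty$. Then (\ref{Thinf}) gives $k_m=\hat k_m+O(\ln m)$. Substituting this back into (\ref{Thinf}) gives (\ref{high}).
\end{proof}

Thus the pair creations observed in \cite{Lau1} accumulate at $r_c$, and not at the horizon.

\subsection{Trajectories of the Eigenvalues}

\begin{theorem}\label{T3}
Each $\varepsilon_m$ is a real-analytic function of $x_*\in(-\infty,x_m)$ with nonzero derivative. The trajectories have no self-intersections and are pairwise disjoint. Their ends are as follows.
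\begin{enumerate}
\item[(i)] For every $m\ge0$, $|x_*|\,\varepsilon_m\to\pi(m+1)/2$ as $r_*\to1$.
\item[(ii)] For $m>l$, the trajectory tends to $i\sigma_m$ as $x_*\uparrow x_m$, and it crosses the cut transversally there.
\item[(iii)] For $m\le l$, the product $r_*k_m$ has a limit $z_m$ as $r_*\to\infty$. If $l\ge1$, the numbers $z_0,\dots,z_l$ are the zeros of $hh'$ in $Q_0$, each taken once. Odd $m$ give the zeros of $h$. If $l=0$, then $z_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The roots are simple, so they depend analytically on $x_*$, with derivative $-\partial_x\Theta_m/\partial_k\Theta_m$. By (\ref{dx}) this derivative is nonzero in $Q$.

For disjointness we use the current argument of \cite{Fiziev}. Since $(\Im\bar UU')'=\Im(k^2)\,|U|^2$, the product $\bar UU'$ has at most one real zero when $k\in Q$. So $k$ determines $x_*$. It also determines the boundary condition, because $U$ and $U'$ cannot vanish together, and then it determines $m$.

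(i) For small $k$ we have
\[
U=\varrho H_{-k}+\tilde\varrho H_k,\qquad\tilde\varrho=-\frac{W(U,H_{-k})}{2k},
\]
and (\ref{low}) gives $\tilde\varrho/\varrho\to-1$ as $k\to0$. Near the horizon, $H_{\pm k}=e^{\pm kx}(1+O(e^x))$ and $H_{\pm k}'=e^{\pm kx}(\pm k+O(e^x))$. Put $k=u/|x_*|$ and let $x_*\to-\infty$. Then, locally uniformly in $\Im u<0$,
\[
U/\varrho\to2\sinh u,\qquad U'/(k\varrho)\to-2\cosh u .
\]
By Hurwitz's theorem, for every $j\ge0$ there is a QNM with $u\to-i\pi(j+1)/2$. It is a Dirichlet mode for odd $j$ and a Neumann mode for even $j$. It lies in $Q$ for large $|x_*|$, and its label $m$ has the parity of $j$.

It remains to show that $m=j$. We have
\[
\frac HD=\frac{H^2}{2A}\Big(\frac{H'}{kH}-\frac{D'}{kD}\Big),\qquad
-\frac{H'}{D'}=\frac HD\cdot\frac{H'/(kH)}{-D'/(kD)} .
\]
By (a), these identities give $|\arg F_m-2\arg H+\arg A|<3\pi/2$ throughout $Q_0$. At our mode $\arg k\to-\pi/2$. So $2\arg H\to\pi(j+1)$, and $\arg A+\arg\varrho\to\pi$ by (\ref{low}) and (\ref{rho0}). Since $\pi m=\arg F_m-\arg\varrho$, we get $|m-j|\le3/2+o(1)$. Parity forces $m=j$.

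(ii) At $(\sigma_m,x_m)$ we have $\partial_x\Theta_m>0$ and $\Im\partial_k\Theta_m>0$. So the root passing through $\sigma_m$ satisfies $\Im(dk/dx_*)>0$. For $x_*$ slightly below $x_m$ it lies in $Q$, and it equals $k_m$ by uniqueness.

(iii) For $l=0$, (\ref{far}) gives $x_*k_0\to0$ directly. Let $l\ge1$. The functions $h/\mathcal M$ and $h'/((1+1/|z|)\mathcal M)$ stay away from zero as $z\to0$ and as $z\to\infty$. Hence (\ref{far}) forces $x_*k_m$ to approach the zero set of $h$ for odd $m$, and that of $h'$ for even $m$. By continuity in $x_*$, it converges to one of these zeros.

Now $z^{2l+1}e^{-2z}hh'$ is a real polynomial of degree $2l+1$ which does not vanish at $0$. Its zeros have $\Re z>0$, by the argument of (a) applied to the flat equation $h''=(1+L/z^2)h$. The same equation shows that they are simple and that $(hh')'>0$ for $z>0$. So exactly one zero is real, and $l$ zeros lie in $Q$.

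By (\ref{far}) and Hurwitz's theorem, each of these $l$ zeros attracts exactly one rescaled QNM. By Theorem \ref{T2}(i), the only QNM at large $r_*$ are $k_0,\dots,k_l$. The remaining one must therefore tend to the real zero. Finally, $x_*/r_*\to1$.
\end{proof}

Part (i) proves that the limit assumed in Proposition 1 of \cite{Fiziev} exists. Its rate is the one known from matched asymptotics \cite{CP}. Parts (ii) and (iii) show that, on the physical sheet, Proposition 2 of \cite{Fiziev} applies to exactly $\lceil l/2\rceil$ Dirichlet trajectories. For $s=l=2$ only one trajectory returns to the origin.

\section{Two Applications}

\subsection{The Radiation Boundary Kernel}

Up to the factor $r_*/f(r_*)$, Lau's frequency-domain kernel \cite{Lau2} is
\[
G(p)=p+D_p'(x_*)/D_p(x_*),\qquad|\arg p|<\pi .
\]

\begin{proposition}\label{P4}
Let $r_*>r_c$, and suppose that $x_*\ne x_m$ for all odd $m$. Then
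\begin{equation}\label{sop}
G(p)=-\sum_{j=1}^{2N_D}\frac{dp_j/dx_*}{p-p_j}
+\frac2\pi\int_0^\infty\frac{\sigma q(\sigma)}{|U_\sigma(x_*)|^2}\,\frac{d\sigma}{\sigma+p},
\end{equation}
where the $p_j$ are the numbers $-k_m$ and $-\bar k_m$ for odd $m$ with $x_m>x_*$. For $r_*<r_c$, no representation with a finite pole sum exists.
\end{proposition}

\begin{proof}
By Theorems \ref{T1} and \ref{T2}, $G$ has $2N_D<\infty$ poles, all simple, and it is continuous up to both sides of the cut. Differentiating $D_{p_j}(x_*)=0$ in $x_*$ shows that the residues are $-dp_j/dx_*$. By (\ref{low}), $G$ is bounded near $p=0$.

For $\Re p\ge0$, (b) gives $G=O(1/p)$. For $p=ke^{i\pi}$ with $k\in Q_0$,
\[
G=\frac{H'-kH+\varrho(D'-kD)}{H+\varrho D}.
\]
Since $x_*>0$, (\ref{Thinf}) shows that $\varrho D/H$ is exponentially small for large $k$. So again $G=O(1/p)$. The remaining quadrant follows by conjugation.

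By (\ref{q}), $\Im G(\sigma e^{i\pi})=-2\sigma q/|U_\sigma|^2$. This decays exponentially, since $q$ is bounded and $|U_\sigma|\sim e^{\sigma x_*}$. Cauchy's formula now gives (\ref{sop}). For $r_*<r_c$ there are infinitely many poles.
\end{proof}

\subsection{Polar Perturbations}

Let $s=2$ and $\sigma_a=L(L-2)/6$. We use two known results \cite{MvdB1}. First, the operator
\[
\frac d{dx}+\sigma_a+\frac{3f}{r((L-2)r+3)}
\]
maps solutions of (\ref{RW}) to solutions of the Zerilli equation. Second, $q(\sigma_a)=0$. By Proposition \ref{P3}, $\sigma_a=\sigma_{m_0}$ for some $m_0>l$.

\begin{proposition}\label{P5}
Theorems \ref{T1}--\ref{T3} and Proposition \ref{P4} hold for the Zerilli equation, with two changes. The sequence $(\sigma_m)_{m>l}$ is replaced by the increasing sequence obtained from it by deleting $\sigma_a$. In (\ref{exit}) and (\ref{high}) one puts $s=0$.
\end{proposition}

\begin{proof}
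The Zerilli potential is positive for $r>1$, is rational in $r$ with poles only at $r\le0$, vanishes at $r=1$, and equals $L/r^2+O(r^{-3})$ at infinity. So Section 2.1 and the Appendix apply to it. Applying the above operator to (\ref{conn}) and restoring the normalizations, we get
\[
A^Z=A,\qquad\varrho^Z=\varrho\,\frac{\sigma_a-k}{\sigma_a+k}.
\]
The last factor tends to $1$ at $k=0$, and its logarithm tends to $i\pi$ at infinity in $Q_0$. Thus (\ref{rho0}) is unchanged, and (\ref{rhoinf}) takes the form it has for $s=0$.

On the cut, $\varphi^Z=\varphi$ for $\sigma<\sigma_a$, and $\varphi^Z=\varphi-\pi$ for $\sigma>\sigma_a$. So, away from $\sigma_a$, the phase $\varphi^Z$ exceeds $\pi l$ and takes each value $\pi m$ with $m>l$ exactly once, with positive derivative. It does so at $\sigma_m$ if $m<m_0$, and at $\sigma_{m+1}$ if $m\ge m_0$.

At $\sigma_a$ itself $U^Z\propto H^Z$, so this point is never a QNM. Near it, $\Re\Theta_m\to+\infty$. In the proof of Theorem \ref{T1} we may therefore indent the contour at $\sigma_a$ without creating a crossing. The other arguments are unchanged.
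\end{proof}

\section{Conclusion}

For a reflecting sphere of any radius, the QNM on the physical sheet are in one-to-one correspondence with the integers $m\ge0$ such that $x_m>x_*$. Odd $m$ belong to Dirichlet's condition and even $m$ to Neumann's. A surface inside $r_c\approx2.557M$ carries infinitely many modes in each multipole, and a surface outside $r_c$ carries finitely many.

The exit frequencies $\sigma_m$ do not depend on the model of the surface. Impose any real boundary condition $\alpha_1R+\alpha_2R'=0$, with coefficients that may depend on $k^2$, and suppose that it admits no exponentially growing mode. Then $D_\sigma$ does not satisfy it. By (\ref{q}), a purely damped QNM of (\ref{RW}) can then occur only at one of the $\sigma_m$. This covers the axial modes of stable, static, non-dissipative stars. For $s=l=2$, the numerical values in \cite{Leung} begin with $0.75$, $1.35$, $1.90$, $2.44$. The first and third of these are exits of Dirichlet modes.

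We have not followed the trajectories beyond the cut. We have also not estimated $\max_{m>l}x_m$ explicitly in terms of $l$, or treated partially reflecting surfaces.

\section{Appendix: The Far-Zone Estimate}

We prove (\ref{far}) by the usual comparison with Riccati-Hankel functions, carried out on the ray $\xi=x-it$, $t\ge0$. The inverse of the tortoise map is holomorphic for $\Re\xi>0$, and $r=\xi+O(\ln|\xi|)$ for $\Re\xi\ge2$ \cite{Wright}. Hence
\[
V_1(\xi)=V(\xi)-L/\xi^2=O(|\xi|^{-3}\ln|\xi|).
\]
If $\xi_1$ lies beyond $\xi$ on the ray, then $|\xi_1|\ge|\xi|$ and $\Re k(\xi_1-\xi)\le0$. The solution $U$ is determined on this ray by $e^{-k\xi}U\to1$. It is therefore the solution of
\begin{gather*}
U(\xi)=h(k\xi)+\int_\xi^{\xi-i\infty}\mathcal K(\xi,\xi_1)V_1(\xi_1)U(\xi_1)\,d\xi_1,\\
\mathcal K=\frac{h(-k\xi)h(k\xi_1)-h(k\xi)h(-k\xi_1)}{2k}.
\end{gather*}
We claim that
\begin{equation}\label{kern}
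\Big(|\mathcal K|+\frac{|\partial_\xi\mathcal K|}{|k|+1/|\xi|}\Big)\mathcal M(k\xi_1)\le C|\xi_1|\,\mathcal M(k\xi).
\end{equation}

If $|k\xi|\ge1$, the bracket is at most $C|k|^{-1}|e^{k(\xi-\xi_1)}|$.

If $|k\xi|\le1$, replace $h(-z)$ in $\mathcal K$ by $h(-z)-(-1)^lh(z)$. This leaves $\mathcal K$ unchanged, and the new function is $O(z^{l+1})$ at the origin. For $|k\xi_1|\le1$ the bracket is then at most $C|k|^{-1}|k\xi|^{-l}|k\xi_1|^{l+1}$. For $|k\xi_1|\ge1$ it is at most $C|k|^{-1}|k\xi|^{-l}|e^{-k\xi_1}|$, because $\Re k\xi_1\le1$.

Each of these three bounds implies (\ref{kern}). Finally, $|h|\le C\mathcal M$ and
\[
\int_0^\infty|\xi\,V_1(\xi)|\,dt=O(\ln x/x).
\]
Iteration of the Volterra equation now gives (\ref{far}).

\end{document}
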